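\documentclass[aps,prd,groupedaddress,showpacs,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the maximal two-photon decay width of a quarkonium sigma meson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive upper bounds on the two-photon width of a scalar $\overline{n}n$ state that hold for every radial wave function of the light-front constituent quark model. With the free-quark photon wave function the largest possible width is exactly $5\pi\alpha^2M_\sigma^3/(3888\,m_q^2)$. Below the quark threshold this is less than $0.38$ keV at $M_\sigma=0.44$ GeV and less than $0.69$ keV up to $M_\sigma=0.8$ GeV. If the quarks in the photon are confined, the quark mass can be eliminated: for every local potential lying above the soft-wall one, with scale $\kappa=0.54$ GeV, the width at $M_\sigma=0.44$ GeV is below $0.36$ keV for all $m_q$. Both bounds extend to arbitrary line shapes and, under a stated analyticity assumption, to the direct coupling at the complex pole.
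\end{abstract}

\maketitle

\section{Introduction}

The coupling of the $\sigma\equiv f_0(500)$ to two photons has long been used to argue for or against a quarkonium assignment $\overline{n}n=(\overline{u}u+\overline{d}d)/\sqrt2$ (see \cite{pelaez} for a review). Such arguments require knowing how large the width of a quarkonium can be. Giacosa, Gutsche and Lyubovitskij \cite{ggl} found $\Gamma_{\sigma\to\gamma\gamma}<1$ keV for $M_\sigma<0.7-0.8$ GeV. Their limit was obtained numerically, with a Gaussian vertex function and below the threshold $2m_q$. It was contested \cite{comment} and defended \cite{reply}, and a quark-loop value of $2.6$ keV has been advocated since \cite{schumacher}. Meanwhile dispersive analyses have reached $1.4-2.1$ keV \cite{hps,dai,danilkin}, for a width defined by the residue at a pole far from the real axis.

In this work we maximize the width over all wave functions. With the free-quark photon wave function we obtain the optimal bound
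\begin{equation}
\Gamma_{\sigma\to\gamma\gamma}\le\frac{5\pi}{3888}\,\frac{\alpha^2M_\sigma^3}{m_q^2}\,. \label{main1}
\end{equation}
With a confined photon wave function we obtain, for every value of the quark mass,
\begin{equation}
\Gamma_{\sigma\to\gamma\gamma}\le\frac{25\pi}{3456}\,\frac{\alpha^2M_\sigma^3}{\kappa^2}\,, \label{main2}
\end{equation}
where $\kappa$ is the confinement scale. Neither inequality requires $M_\sigma<2m_q$. We then convert both into bounds on the pole residue.

We formulate the quarkonium picture on the light front, where wave functions are probability amplitudes. Two assumptions define it. (A) The hadronic part of a real photon is a quark-antiquark pair, and the current $J^+$ is the one-body current of pointlike quarks. (B) The quark-antiquark component of the $\sigma$ is an $\overline{n}n$ state in the $^3P_0$ wave, with probability $Z\le1$. Its radial wave function and all other Fock components of the $\sigma$ are arbitrary.

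The closest earlier result is due to Gerasimov \cite{gerasimov}, who used quark-hadron duality to equate sums of $\Gamma_{\gamma\gamma}/M^3$ approximately with integrals of free-quark cross sections. Those sums mix different spins. Read as a limit on one scalar state they give Eq.~(\ref{allJ}) below, which is weaker than Eq.~(\ref{main1}) and diverges for $m_q\to0$. The Cauchy-Schwarz inequality was applied to photon-meson overlaps in vector meson electroproduction in \cite{msm}. To our knowledge Eqs.~(\ref{main1}) and (\ref{main2}) and the pole bound (\ref{pole}) are new.

Sections II and III treat the free and the confined photon wave function, respectively. Section IV deals with the large width of the $\sigma$, and Section V contains the conclusions. All our numbers are evaluations of the closed formulas given in the text.

\section{Free case}

The amplitude and the width are written as
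\begin{equation}
\mathcal{M}^{\mu\nu}=e^2g\,(g^{\mu\nu}\,p\cdot q-q^\mu p^\nu)\,,\qquad
\Gamma_{\sigma\to\gamma\gamma}=\frac{\pi}{4}\,\alpha^2|g|^2M_\sigma^3\,, \label{width}
\end{equation}
where $p$ and $q$ are the photon momenta. The charge factor is $Q=(e_u^2+e_d^2)/\sqrt2$, so that $N_cQ^2=25/54$. A pair is described by the momentum fraction $z$ and the relative transverse momentum $\mathbf{k}$, with measure $dz\,d^2k/(16\pi^3)$ \cite{lb}. We set $m\equiv m_q>0$ and
\begin{equation}
c=1-2z\,,\quad D=\mathbf{k}^2+m^2\,,\quad s=\frac{D}{z(1-z)}\,,\quad
\beta=\sqrt{1-\frac{4m^2}{s}}\,,\quad L=\ln\frac{1+\beta}{1-\beta}\,.
\end{equation}
After azimuthal integration $dz\,d^2k=\pi z(1-z)\,dz\,ds$. At fixed $s$ one has $|c|\le\beta$, and hence $\int dz=\beta$ and $\int dz/[z(1-z)]=2L$.

We choose a frame with $\mathbf{p}_\perp=0$ and $q^+=0$. For a photon of momentum $p$ polarized along the transverse axis $j=1,2$, Eq.~(\ref{width}) gives $\langle\sigma|J^+|\gamma_j\rangle=e\,g\,p^+q_j$, up to an overall phase. By the Drell-Yan-West formula \cite{dyw,lb}, the same matrix element is $2p^+\langle\sigma|\sum_ae_a\exp(i\mathbf{q}\cdot\mathbf{b}_a)|\gamma_j\rangle$, where $\mathbf{b}_a$ are the transverse positions of the constituents. The term of order zero in $\mathbf{q}$ vanishes by neutrality. The linear term gives
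\begin{equation}
g=\langle\sigma|v\rangle\,,\qquad |v\rangle=\frac{i}{e}\sum_{j=1}^2d_j|\gamma_j\rangle\,,\qquad \mathbf{d}=\sum_ae_a\mathbf{b}_a\,. \label{overlap}
\end{equation}
For a pair of flavor $f$ the dipole operator is $\mathbf{d}=e_f\mathbf{r}=ie_f\nabla_k$. The vector $v$ depends on the photon alone.

The free photon wave function is $ee_f\,\bar u\gamma^jv/(s\sqrt{z(1-z)})=\sqrt2\,ee_f\Psi_j$ \cite{lb}. In a suitable orthonormal basis $\chi_0,\dots,\chi_3$ of the four spin states, $\Psi_j$ and the scalar bilinear read (sums over $j,l=1,2$ are implied)
\begin{equation}
\Psi_j=\frac{m\chi_j-c\,k_j\chi_3+i\epsilon_{jl}k_l\chi_0}{D}\,,\qquad
\bar uv=\frac{\sqrt2\,\xi}{\sqrt{z(1-z)}}\,,\qquad \xi=k_j\chi_j+c\,m\chi_3\,. \label{photon}
\end{equation}
Note that $|\xi|^2=\mathbf{k}^2+c^2m^2=z(1-z)s\beta^2$. Since $\partial_j(k_j/D)=2m^2/D^2$, the color-singlet $\overline{n}n$ part of $|v\rangle$ is
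\begin{equation}
v(z,\mathbf{k})=-\sqrt{2N_c}\,Q\,\partial_j\Psi_j=2\sqrt{2N_c}\,Q\,\frac{m\,\xi}{D^2}\,. \label{v}
\end{equation}
This agrees with the real-photon limit of Eq.~(3.10) of \cite{babiarz}. Unlike $\Psi_j$, the function $v$ is square integrable:
\begin{equation}
\|v\|^2=\frac{N_cQ^2}{2\pi^2}\int_0^1dz\left(\frac{1}{6m^2}+\frac{c^2}{3m^2}\right)=\frac{5N_cQ^2}{36\pi^2m^2}\,,\qquad |g|^2\le Z\|v\|^2\,. \label{allJ}
\end{equation}
This inequality does not use the spin of the state. Its constant is the free-quark integral of the duality sum rule \cite{gerasimov}.

We now use assumption (B). The $^3P_0$ wave function of the light-front quark model \cite{dewitt,babiarz} is $\bar uv/\sqrt{z(1-z)}$ times a function of the invariant mass:
\begin{equation}
\psi_\sigma=\frac{\xi\,\phi(s)}{z(1-z)}\,. \label{3p0}
\end{equation}
Integrating over $z$ at fixed $s$ we find
\begin{equation}
Z=\frac{1}{16\pi^2}\int_{4m^2}^\infty ds\,s\beta^3|\phi|^2\,,\qquad
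g=\frac{\sqrt{2N_c}\,Q\,m}{4\pi^2}\int_{4m^2}^\infty ds\,\frac{\beta^2L}{s}\,\phi^*\,. \label{Zg}
\end{equation}
As a check, a local vertex $g_\sigma\sigma\bar qq/\sqrt2$ corresponds to $\phi=g_\sigma\sqrt{2N_c}/(s-M_\sigma^2)$. It yields $g=g_\sigma N_cQI_\sigma/(2\pi^2)$ with
\begin{equation}
I_\sigma=m\int_{4m^2}^\infty\frac{ds\,\beta^2L}{s(s-M_\sigma^2)}
=m\int_0^1d\alpha_1\int_0^{1-\alpha_1}d\alpha_2\,\frac{1-4\alpha_1\alpha_2}{m^2-M_\sigma^2\alpha_1\alpha_2}\,.
\end{equation}
The second form follows because the variable $\alpha_1\alpha_2=m^2/s$ has density $L$ on the triangle. This is the complete covariant quark loop, Eq.~(4) of \cite{ggl}, including its destructive term.

The Cauchy-Schwarz inequality applied to Eq.~(\ref{Zg}) gives
\begin{equation}
|g|^2\le Z\,\frac{2N_cQ^2m^2}{\pi^2}\int_{4m^2}^\infty ds\,\frac{\beta L^2}{s^3}
=Z\,\frac{N_cQ^2}{\pi^2m^2}\,(T_4-T_6)\,,\qquad T_n=\int_0^\infty\frac{y^2\,dy}{\cosh^ny}\,,
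\end{equation}
where we substituted $\beta=\tanh y$. To evaluate $T_n$, multiply $(\cosh^{-n}y)''=n^2\cosh^{-n}y-n(n+1)\cosh^{-n-2}y$ by $y^2$ and integrate by parts. The result is $n(n+1)T_{n+2}=n^2T_n-2\int_0^\infty dy\cosh^{-n}y$. Starting from $T_2=\pi^2/12$ one obtains $T_4=\pi^2/18-1/3$ and $T_6=2\pi^2/45-1/3$. Therefore
\begin{equation}
|g|^2\le Z\,B_{\rm free}\,,\qquad B_{\rm free}=\frac{N_cQ^2}{90\,m^2}\,, \label{Bfree}
\end{equation}
which proves Eq.~(\ref{main1}). Equality holds for the normalizable function $\phi\propto L/(\beta s^2)$, so the constant cannot be lowered. It is $2\pi^2/25\simeq0.79$ times the constant of Eq.~(\ref{allJ}).

In the domain $M_\sigma<2m_q$ studied in \cite{ggl} it follows that
\begin{equation}
\Gamma_{\sigma\to\gamma\gamma}<\frac{5\pi}{972}\,\alpha^2M_\sigma\simeq0.861\ \text{keV}\times\frac{M_\sigma}{\text{GeV}}\,. \label{below}
\end{equation}
This is $0.38$ keV at $M_\sigma=0.44$ GeV and $0.69$ keV at $0.8$ GeV. The width stays below $1$ keV up to $M_\sigma=1.16$ GeV. Further values are listed in Table 1.

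\begin{center}
\textbf{Table 1}: Maximum of $\Gamma_{\sigma\to\gamma\gamma}$ (keV) over all radial wave functions in the free case.

\vspace*{.1cm}

\begin{tabular}{|l|l|l|l|l|l|l|}
\hline
$m_q$ (GeV) & 0.22 & 0.25 & 0.31 & 0.35 & 0.40 & 0.45 \\ \hline
$M_\sigma=0.44$ GeV & 0.379 & 0.293 & 0.191 & 0.150 & 0.115 & 0.091 \\ \hline
$M_\sigma=0.6$ GeV & 0.960 & 0.744 & 0.484 & 0.379 & 0.290 & 0.229 \\ \hline
\end{tabular}
\end{center}

Several published quark-loop values exceed these maxima. For instance, Ref.~\cite{schumacher} obtains $2.6$ keV at $M_\sigma=0.666$ GeV and $m_q=0.33$ GeV, where Eq.~(\ref{main1}) allows $0.58$ keV. There is no contradiction: for a local vertex the integral for $Z$ in Eq.~(\ref{Zg}) diverges, and the coupling is not fixed by $Z\le1$.

The nonlocal values of \cite{ggl}, such as $0.159-0.192$ keV at $M_\sigma=0.44$ GeV and $m_q=0.35$ GeV, also lie somewhat above Table 1. That scheme is not a special case of ours. In fact it admits no vertex-independent bound, because its normalization condition is not positive definite. The coupling is fixed by $\Sigma'(M_\sigma^2)=1$, where in Euclidean variables
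\begin{equation}
\Sigma(M^2)=4g_\sigma^2N_c\int\frac{d^4K}{(2\pi)^4}\,e^{-2K^2/\Lambda^2}\,
\frac{K^2+M^2/4-m^2}{(K^2+m^2-M^2/4)^2+M^2K_4^2}\,,\qquad M<2m\,.
\end{equation}
The $M^2$-derivative of the fraction equals $-\frac14(m^2-M^2/4)^{-2}$ at $K=0$, while its angular average behaves as $1/(2K^4)$ at large $K$. Thus $\Sigma'/g_\sigma^2$ is negative for small $\Lambda$ and tends to $+\infty$ for large $\Lambda$. It has a largest zero $\Lambda_0$, and $g_\sigma^2\to+\infty$ as $\Lambda\downarrow\Lambda_0$.

The loop integral, Eqs.~(8) and (9) of \cite{ggl}, does not vanish there. With Schwinger parameters $a_i$ and $t=1/\Lambda^2$, the loop momentum is shifted to $l-xq_1+yq_2$, where $x=(a_1+t/2)/(t+\sum a_i)$ and $y=(a_3+t/2)/(t+\sum a_i)$. The terms in $l^2$ cancel, leaving $1-4xy$ times a positive weight. This is positive since $x+y<1$. The width formula of \cite{ggl} therefore diverges at $\Lambda_0$. This does not affect the values computed there for $\Lambda=1-2$ GeV, but it shows that the $1$ keV limit in that scheme depends on restricting the vertex.

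\section{Confining case}

The bound (\ref{Bfree}) grows as $1/m^2$ because free quarks in the photon separate to distances of order $1/m$. We now include their interaction through the mass operator
\begin{equation}
H=\frac{-\nabla_r^2+m^2}{z(1-z)}+U(z,r)\,,\qquad U(z,r)\ge\kappa^4z(1-z)\,r^2\,. \label{H}
\end{equation}
The potential $U$ is spin independent and continuous in $r=|\mathbf{r}|$, and otherwise arbitrary. The lower limit is the soft-wall potential of the vector channel, for which the slope $4\kappa^2$ of the meson trajectories gives $\kappa\simeq0.54$ GeV \cite{holo}. Oscillator Green functions were used to model the photon wave function in \cite{dgp,kst}. We impose Eq.~(\ref{H}) only on the pair in the photon. The $\sigma$ is again any state of the form (\ref{3p0}).

To first order in $e$ the photon wave function is $H^{-1}$ applied to the pointlike pair-creation vertex. In position space, with measure $dz\,d^2r/(4\pi)$, it is
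\begin{equation}
\Psi_j=\frac{1}{2\pi}\left[mF_0\,\chi_j+i\,(-c\,r_j\chi_3+i\epsilon_{jl}r_l\chi_0)\,\frac{F_1}{r^2}\right],
\end{equation}
where, with $w=m^2+z(1-z)U$,
\begin{equation}
F_0''+\frac{F_0'}{r}=wF_0\,,\qquad F_1''-\frac{F_1'}{r}=wF_1\,. \label{ode}
\end{equation}
Both functions vanish at infinity, and the vertex fixes $F_0\sim-\ln r$ and $F_1\to1$ for $r\to0$. For $U=0$ one has $F_0=K_0(mr)$ and $F_1=mrK_1(mr)$, which is the Fourier transform of Eq.~(\ref{photon}). Equation~(\ref{overlap}) now gives
\begin{equation}
v=\frac{\sqrt{2N_c}\,Q}{2\pi}\,\left(i\,mF_0\,r_j\chi_j+c\,F_1\chi_3\right),\qquad
\|v\|^2=\frac{N_cQ^2}{4\pi^2}\int_0^1dz\,(n_\perp+n_3)\,,
\end{equation}
\begin{equation}
n_\perp(z)=m^2\int_0^\infty dr\,r^3F_0^2\,,\qquad n_3(z)=c^2\int_0^\infty dr\,rF_1^2\,.
\end{equation}

We first show that raising the potential lowers $F_0$ and $F_1$. Let $F$ be either of them. Let $\bar F>0$ solve the same equation, with the same boundary conditions, for some $\bar w\le w$. For $\varepsilon>0$, each of the functions $Y=-F$ and $Y=F-(1+\varepsilon)\bar F$ satisfies $Y''\pm Y'/r\ge wY$, is negative near $r=0$, and vanishes at infinity. If $Y$ were positive somewhere, it would have a positive maximum. There $Y'=0$ and $Y''\le0<wY$, which is a contradiction. Letting $\varepsilon\to0$ we conclude that
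\begin{equation}
0\le F\le\bar F\,. \label{comp}
\end{equation}
In particular, the choice $\bar w=m^2$ shows that $|g|^2\le5ZN_cQ^2/(36\pi^2m^2)$ for every $U\ge0$.

Next we bound $n_\perp$ and $n_3$ uniformly in $m$. Put $\lambda=\kappa^2z(1-z)=\kappa^2(1-c^2)/4$, so that $w\ge m^2+\lambda^2r^2$. For $F_1$ we take $\bar w=\lambda^2r^2$, whose solution is $\bar F_1=\exp(-\lambda r^2/2)$. This gives
\begin{equation}
n_3\le\frac{c^2}{2\lambda}=\frac{2c^2}{\kappa^2(1-c^2)}\,. \label{n3}
\end{equation}
For $F_0$ we take $\bar w=m^2+\lambda^2r^2$. The heat kernel of the two-dimensional oscillator yields
\begin{equation}
\bar F_0=\frac12\int_0^\infty\frac{dx}{\sinh x}\,\exp\left(-\nu x-\frac{\lambda r^2}{2}\coth x\right),\qquad \nu=\frac{m^2}{2\lambda}\,.
\end{equation}
The $r$-integral is Gaussian, and
\begin{eqnarray}
\int_0^\infty dr\,r^3\bar F_0^2&=&\frac{1}{2\lambda^2}\int_0^\infty dx_1\int_0^\infty dx_2\,e^{-\nu(x_1+x_2)}\,\frac{\sinh x_1\sinh x_2}{\sinh^2(x_1+x_2)}\nonumber\\
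&=&\frac{1}{4\lambda^2}\int_0^\infty dx\,e^{-\nu x}\,\frac{x\cosh x-\sinh x}{\sinh^2x}
=\frac{1}{4\lambda^2}\left[1-\nu\int_0^\infty dx\,e^{-\nu x}\frac{x}{\sinh x}\right].
\end{eqnarray}
Since $x/\sinh x=(x\coth x+x)e^{-x}\ge(1+x)e^{-x}$, the last bracket is at most $(1+\nu)^{-2}$. Hence
\begin{equation}
n_\perp\le\frac{m^2}{(m^2+2\lambda)^2}\le\frac{1}{8\lambda}=\frac{1}{2\kappa^2(1-c^2)}\,. \label{nperp}
\end{equation}

The right-hand sides of Eqs.~(\ref{n3}) and (\ref{nperp}) are not integrable at $c=\pm1$, so they do not bound $\|v\|$. However, a state of spin zero cannot concentrate at these endpoints. To exploit this we introduce the positive operator
\begin{equation}
\omega=\frac{1+\Pi_3}{\sqrt{1-c^2}}\,,\qquad
|g|^2\le\langle\psi_\sigma|\omega|\psi_\sigma\rangle\,\langle v|\omega^{-1}|v\rangle\,, \label{wcs}
\end{equation}
where $\Pi_3$ projects on $\chi_3$ and the inequality is again that of Cauchy and Schwarz. The photon factor obeys
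\begin{equation}
\langle v|\omega^{-1}|v\rangle=\frac{N_cQ^2}{4\pi^2}\int_0^1dz\,\sqrt{1-c^2}\left(n_\perp+\frac{n_3}{2}\right)
\le\frac{N_cQ^2}{4\pi^2\kappa^2}\int_0^1dc\,\frac{\frac12+c^2}{\sqrt{1-c^2}}=\frac{N_cQ^2}{8\pi\kappa^2}\,. \label{vfac}
\end{equation}

For the meson factor, note that in the state (\ref{3p0}) the variable $c$ is uniformly distributed on $[-\beta,\beta]$ at fixed $s$. The probability of $\chi_3$ at given $s$ and $c$ is $c^2m^2/|\xi|^2=c^2(1-\beta^2)/[\beta^2(1-c^2)]$. With $\beta=\sin\theta$, the mean value of $\omega$ at fixed $s$ is therefore
\begin{equation}
\frac1\beta\int_0^\beta\frac{dc}{\sqrt{1-c^2}}\left[1+\frac{c^2(1-\beta^2)}{\beta^2(1-c^2)}\right]
=\frac{\sin\theta\cos\theta-\theta\cos2\theta}{\sin^3\theta}
=4\int_0^1dy\,y\,\frac{\arcsin\beta y}{\beta}\le\frac{\pi}{2}\,.
\end{equation}
The second equality holds because the numerator has derivative $4\theta\sin\theta\cos\theta$. The last integral increases with $\beta$, and $\pi/2$ is its value at $\beta=1$. Thus $\langle\psi_\sigma|\omega|\psi_\sigma\rangle\le\pi Z/2$ for every $\phi$, and Eqs.~(\ref{wcs}) and (\ref{vfac}) give
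\begin{equation}
|g|^2\le Z\,B_{\rm conf}\,,\qquad B_{\rm conf}=\frac{N_cQ^2}{16\,\kappa^2}\,. \label{Bconf}
\end{equation}

This proves Eq.~(\ref{main2}). We do not claim that its constant is optimal. For $\kappa=0.54$ GeV and any quark mass,
\begin{equation}
\Gamma_{\sigma\to\gamma\gamma}<0.36\ \text{keV at }M_\sigma=0.44\ \text{GeV}\,,\qquad
\Gamma_{\sigma\to\gamma\gamma}<0.90\ \text{keV at }M_\sigma=0.6\ \text{GeV}\,.
\end{equation}
The two constants $B_{\rm conf}$ and $B_{\rm free}$ coincide at $m=\sqrt{8/45}\,\kappa\simeq0.23$ GeV. This is in line with the observation of \cite{dgp} that confinement acts on the photon wave function approximately like a constituent mass.

\section{Finite-width case}

A broad $\sigma$ is not a normalizable eigenstate, and we have to consider the $I=J=0$ two-pion scattering states instead. We apply assumption (B) to their quark-antiquark components. In this section $s$ is the squared mass of the two pions and $\rho=\sqrt{1-4M_\pi^2/s}$. We normalize the states so that the projector on them is $P=\int ds\,(\rho/\pi)\,|s,{\rm out}\rangle\langle s,{\rm out}|$.

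The function $f(s)=\langle s,{\rm out}|v\rangle$ takes the place of $g$. It is the direct amplitude, in which both photons couple to the quarks. Sections II and III apply to any normalized state, in particular to the wave packet $Pv/\|Pv\|$, whose overlap with $v$ is $\|Pv\|$. It follows that
\begin{equation}
\frac1\pi\int_{4M_\pi^2}^\infty ds\,\rho\,|f|^2=\|Pv\|^2\le B\,, \label{L2}
\end{equation}
with $B=B_{\rm free}$ or $B_{\rm conf}$. The integrated direct strength thus obeys the same bound as $|g|^2$, whatever the line shape.

Dispersive analyses quote a different quantity. Let $t$ be the $\pi\pi$ partial wave and $S=1+2i\rho t$. Near the pole $s_\sigma$ on the second sheet one defines
\begin{equation}
t_{II}\simeq\frac{\gamma^2}{s_\sigma-s}\,,\qquad f_{II}\simeq\frac{g_{\rm pole}\,\gamma}{s_\sigma-s}\,,\qquad
\gamma^2=\frac{g_{\sigma\pi\pi}^2}{16\pi}\,,\qquad
\Gamma^{\rm pole}_{\gamma\gamma}=\frac{\pi\alpha^2|s_\sigma\,g_{\rm pole}|^2}{4\,{\rm Re}\sqrt{s_\sigma}}\,.
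\end{equation}
The last expression is the narrow-resonance formula evaluated with the residue of the helicity amplitude, which is proportional to $sf(s)$.

To reach the pole we need one more assumption. (C) The function $f$ is real analytic in the plane cut along $s\ge4M_\pi^2$, continuous up to the cut and polynomially bounded, and it obeys Watson's relation $f(s+i0)=S\,f(s-i0)$ in the elastic region. The absence of a left-hand cut is the usual characterization of a direct coupling \cite{mno}. It does not follow from (A) and (B).

Watson's relation continues to $f_{II}=(1+2i\rho t_{II})f$, so that, as in \cite{oller},
\begin{equation}
|g_{\rm pole}|=2\,|\rho(s_\sigma)\,\gamma\,f(s_\sigma)|\,, \label{res}
\end{equation}
with $f$ on the first sheet. We bound this value by the method of unitarity bounds, which was combined with second-sheet poles of form factors in \cite{cgl}. The variable $u=\sqrt{s-4M_\pi^2}$ maps the cut plane onto ${\rm Im}\,u>0$. The function
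\begin{equation}
h(u)=\frac{-iu\,f}{\sqrt{2M_\pi-iu}}
\end{equation}
is analytic and polynomially bounded there, and $h(-u^*)=h(u)^*$. Equation~(\ref{L2}) becomes $\int_{-\infty}^\infty du\,|h|^2\le\pi B$. By the Paley-Wiener theorem $h(u)=\int_0^\infty dx\,a(x)e^{iux}$, with $a$ real and $\int dx\,a^2\le B/2$. Choosing the phase $\vartheta$ so that $e^{i\vartheta}h(u)$ is real, we get
\begin{equation}
|h(u)|^2\le\frac B2\int_0^\infty dx\,\left[{\rm Re}\,e^{i\vartheta+iux}\right]^2
=\frac B8\left(\frac{1}{{\rm Im}\,u}+{\rm Re}\,\frac{ie^{2i\vartheta}}{u}\right)
\le\frac B8\left(\frac{1}{{\rm Im}\,u}+\frac{1}{|u|}\right).
\end{equation}
Inserting this in Eq.~(\ref{res}), with $|\rho|^2=|u|^2/|s|$ and $u_\sigma=u(s_\sigma)$, we arrive at
\begin{equation}
|g_{\rm pole}|^2\le E\,B\,,\qquad
E=\frac{|g_{\sigma\pi\pi}|^2\,|u_\sigma+2iM_\pi|}{32\pi\,|s_\sigma|}\left(\frac{1}{{\rm Im}\,u_\sigma}+\frac{1}{|u_\sigma|}\right). \label{pole}
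\end{equation}

The factor $E$ is fixed by $\pi\pi$ scattering. For a narrow elastic resonance $\rho\gamma^2\to|{\rm Im}\,s_\sigma|$ and ${\rm Im}\,u_\sigma\to|{\rm Im}\,s_\sigma|/(2|u_\sigma|)$, so that $E\to1$ and the earlier bounds are recovered. Table 2 gives the result for two determinations of the pole.

\begin{center}
\textbf{Table 2}: Upper bounds on the direct pole width (keV), for central input values and $M_\pi=139.57$ MeV.

\vspace*{.1cm}

\begin{tabular}{|l|l|l|l|l|}
\hline
$\sqrt{s_\sigma}$ (MeV) & $|g_{\sigma\pi\pi}|$ (GeV) & $E$ & free, $m_q\ge0.25$ GeV & $\kappa=0.54$ GeV, any $m_q$ \\ \hline
$441-272i$ \cite{ccl} & 3.31 & 1.48 & 0.84 & 1.01 \\ \hline
$457-279i$ \cite{gkpy} & 3.59 & 1.63 & 1.01 & 1.22 \\ \hline
\end{tabular}
\end{center}

These limits are about three times the zero-width limits at the same mass. Part of the increase comes from $E$ and the rest from the factor $|s_\sigma|^2$ in the definition of the width. A zero-width limit should therefore not be compared directly with a dispersive pole width.

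The integrated bound also extends to the mixture of $\bar qq$ and $\pi\pi$ proposed for future study in \cite{ggl}. Let the photon have an additional free, pointlike $\pi^+\pi^-$ component $2ek_j\sqrt{z(1-z)}/D$, where now $M_\pi$ replaces $m$ in $D$, $\beta$ and $L$. Its isoscalar contribution to $v$ has modulus $4\sqrt{2/3}\,M_\pi^2\sqrt{z(1-z)}/D^2$. An $S$-wave component $\phi_\pi(s)/\sqrt{z(1-z)}$ of the state has probability $Z_\pi=\int ds\,\beta|\phi_\pi|^2/(16\pi^2)$ and overlap $\sqrt{2/3}\,M_\pi^2\int ds\,\phi_\pi^*L/(2\pi^2s^2)$. The steps of Section II then give
\begin{equation}
|g|\le\sqrt{ZB}+\sqrt{Z_\pi B_\pi}\le\sqrt{B+B_\pi}\,,\qquad
B_\pi=\frac{8M_\pi^4}{3\pi^2}\int_{4M_\pi^2}^\infty\frac{ds\,L^2}{\beta s^4}=\frac{T_6}{3\pi^2M_\pi^2}\,,
\end{equation}
where $Z+Z_\pi\le1$ was used. Equation~(\ref{L2}) holds for the full amplitude with $B+B_\pi$ in place of $B$. Expressed as a width at $0.44$ GeV, $B_\pi$ amounts to $0.65$ keV. The pole bound does not extend in this way, because pion exchange produces a left-hand cut.

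\section{Conclusions}

We have bounded the two-photon width of a scalar $\overline{n}n$ state without choosing its wave function. With the free photon wave function the exact maximum is given by Eq.~(\ref{main1}). In the mass range where Ref.~\cite{ggl} found less than $1$ keV for a Gaussian vertex, every normalized $^3P_0$ wave function gives less than $0.69$ keV, and less than $0.38$ keV at $M_\sigma=0.44$ GeV. With confinement, Eq.~(\ref{main2}) gives less than $0.36$ keV at this mass, with no condition on the quark mass.

Under assumption (C) the direct pole width is at most $0.8-1.2$ keV for the inputs of Table 2. The dispersive results are $1.7\pm0.4$ keV \cite{hps}, $2.05\pm0.21$ keV \cite{dai} and about $1.4$ keV \cite{danilkin}. No choice of the wave function lets the direct coupling alone reach these central values, although the margin is small for the lower ones. This does not exclude a quarkonium core, since the physical amplitude also contains photons coupling to pions, as emphasized in \cite{comment}. It limits what such a core can contribute.

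The bounds are statements about the constituent quark picture and are not theorems of QCD. Assumption (A) omits gluonic components of the photon and anomalous quark moments, and Eq.~(\ref{H}) omits attractive, spin-dependent and nonlocal forces in the vector channel. The pion shows that these are real restrictions. For a pseudoscalar the indices in Eq.~(\ref{overlap}) are contracted with $\epsilon_{jl}$, which replaces $c^2$ by $1$ in Eq.~(\ref{allJ}). With $N_cQ_{\pi}^2=1/6$ this gives $|g_{\pi\gamma\gamma}|^2\le1/(24\pi^2m_q^2)$. The anomaly value $1/(4\pi^2F_\pi)$ can then be reached only for $m_q\le0.24$ GeV, and by Eq.~(\ref{comp}) a positive potential lowers the limit further. Extending the bounds to photon wave functions that incorporate the chiral anomaly remains open.

\end{document}
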